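# Maximum likelihood degrees of Toeplitz covariance models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum likelihood (ML) degree of the Gaussian model of $n\times n$ Toeplitz covariance matrices of bandwidth $q$, that is, of the moving average process MA($q$), for all $n$ and $q$. We treat both a single observed series and a general sample covariance matrix. Without a band restriction, the two answers are a central binomial coefficient and a Delannoy number. For fixed $q$, they are quasi-polynomials in $n$ of degree $q$. We also determine the ML degree of the autoregressive process AR($p$) for $n>2p$.

**MSC:** 62R01, 14C17, 15B05. **Keywords:** maximum likelihood degrees, Toeplitz matrices, time series, Bezoutians.

## 1. Introduction

Let $\mathbb S^n$ denote the complex symmetric $n\times n$ matrices. Arrange $N$ observations of a centered Gaussian vector as the columns of an $n\times N$ matrix $Y$, and set $S=YY^T$. Up to scaling, the **log-likelihood** of a covariance matrix $\Sigma$ is
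$$\ell_S(\Sigma)=-\log\det\Sigma-\operatorname{tr}(S\Sigma^{-1}).$$
For a model $\mathcal M\subseteq\mathbb S^n$, the **ML degree** $\operatorname{mld}_N(\mathcal M)$ counts, with multiplicity, the invertible critical points of $\ell_S$ on $\mathcal M$ when $Y$ is general. For $N\ge n$ this is the ML degree of [STZ20], which is called the reciprocal ML degree in [EFSS20]. In time series analysis one usually has $N=1$.

The covariance matrix of $n$ consecutive values of a stationary process is a symmetric Toeplitz matrix $(\gamma_{i-j})$. We write $\mathcal T_n$ for the space of these matrices. For $1\le q\le n-1$, the **moving average model** $\mathcal L_{n,q}\subseteq\mathcal T_n$ is the subspace where $\gamma_i=0$ for $|i|>q$. Our first result concerns $\mathcal T_n=\mathcal L_{n,n-1}$.

**Theorem 1.1.** *Let $n\ge2$, $a=\lfloor n/2\rfloor$ and $b=\lfloor (n-1)/2\rfloor$. Then*
$$\operatorname{mld}_1(\mathcal T_n)=\binom{a+b}{a},\qquad \operatorname{mld}_N(\mathcal T_n)=\sum_{j=0}^{b}\frac{(a+b-j)!}{j!\,(a-j)!\,(b-j)!}\quad\text{for }N\ge n-1.$$

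The second number is the Delannoy number $D(a,b)$. The two sequences begin $1,2,3,6,10,20$ and $1,3,5,13,25,63$.

For arbitrary bandwidth, define the power series
$$\theta_1=\frac{s(1+w)}{1-s^2},\qquad \theta_2=\frac{s(1+w)}{1-w-(3+w)s^2},\qquad G_d=s+s^2+(1+s)^2\sum_{j\ge1}\binom{j-1}{\lfloor j/2\rfloor}\theta_d^{\,j},$$
and the integers
$$\kappa_{k,i}(n)=\binom{\lfloor (n+k)/2\rfloor}{i}+\binom{\lfloor (n+k-1)/2\rfloor}{i}.$$

**Theorem 1.2.** *Suppose that $N=1$ and $d=1$, or that $N\ge q$ and $d=2$. Then $\operatorname{mld}_N(\mathcal L_{n,q})$ is the coefficient of $x^q$ in*
$$\frac1{(1+x)(1+2x)}\Bigg(1+\sum_{1\le k\le i\le q}\kappa_{k,i}(n)\,x^i\,[s^kw^{i-k}]\frac{(1+w)^{2i-2}\,G_d}{(1-xw)^i}\Bigg).$$

Sturmfels, Timme and Zwiernik [STZ20] observed numerically that Toeplitz models have unexpectedly small ML degrees. The case $N=1$ was studied by Améndola and Pham [AP22] and by Améndola and Riffo [AR26]. The latter prove $\operatorname{mld}_1(\mathcal L_{n,1})=2n-3$ and $\operatorname{mld}_1(\mathcal L_{3,2})=2$. Already for $q=2$ they leave general $n$ open, and give numerical values for $n\le10$. Theorem 1.2 has the following consequence.

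**Corollary 1.3.** *Fix $q$, and let $N,d$ be as in Theorem 1.2. For $n>q$ of a given parity, $\operatorname{mld}_N(\mathcal L_{n,q})$ is a polynomial in $n$ of degree $q$. In particular,*
$$\operatorname{mld}_N(\mathcal L_{n,2})=2n^2-8n+7+d\left\lfloor (n-1)^2/4\right\rfloor .$$

For $N=1$ and $n=3,\dots,6$ this gives $2,9,21,37$, as in [AR26]. For $n\ge7$ it exceeds the numerical counts reported there; see Remark 5.3. For $q=3$ and $n=4,\dots,7$, the ML degrees are $3,25,75,164$ when $N=1$, and $5,37,105,227$ when $N\ge3$.

The method also applies to the nonlinear model $\mathcal A_{n,p}\subseteq\mathcal T_n$ of stationary autoregressive processes of order $p$, defined in Section 2.

**Theorem 1.4.** *For $n>2p$ and every $N\ge1$,*
$$\operatorname{mld}_N(\mathcal A_{n,p})=\tfrac12\big((1+\sqrt2)^{p+1}+(1-\sqrt2)^{p+1}\big).$$

The values are $3,7,17,41,\dots$. The first is the degree of the classical cubic of [BM78]. These likelihood equations are also studied in [MS95, AR26], but we know of no earlier formula for all $p$.

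Our strategy is that of Eur, Fife, Samper and Seynnaeve [EFSS20] for diagonal models. They count solutions on the entire reciprocal variety, express the contribution of each boundary stratum through a smaller model, and apply Möbius inversion over the flats of a matroid. In our setting, divisibility of palindromic polynomials takes the place of the lattice of flats. The strata move in families, so the inversion is carried out with constructible functions and their Chern classes.

**Remark 1.5.** For general $S$, Gaussian ML degrees are expressed as Euler characteristics in [DGS22, Theorem 1.3]. That result does not cover $S$ of rank one, which is treated in Proposition 4.3. Complete quadrics were used by Manivel [Man21] for generic covariance models of dimension at most four. The spaces $\mathcal L_{n,q}$ are far from generic, and Lemma 3.1 is our substitute for genericity.

**Outline.** Section 2 collects facts on Toeplitz matrices and Chern classes. Section 3 shows that the band condition is transversal to the rank strata, and that rank one data can be linearized. In Section 4 we identify the ML degree with an Euler characteristic and find the contribution of each stratum. The inversion in Section 5 completes the proofs.

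**Notation.** Let $P_j$ be the space of polynomials in $z$ of degree at most $j$, regarded as binary forms of degree $j$. We identify $\mathbb C^n$ with $P_{n-1}$. For $u\in P_j$ put $u^*=z^ju(1/z)$, and set
$$P_j^\pm=\{u\mid u^*=\pm u\},\qquad \mathcal C_j=\mathbb PP_j^+\sqcup\mathbb PP_j^-,\qquad \mathcal R_j=\mathbb PP_j^+\times\mathbb PP_j^-.$$
The two projective spaces have dimensions $\lfloor j/2\rfloor$ and $\lfloor (j-1)/2\rfloor$, so $\chi(\mathcal C_j)=j+1$. For $C\in P_{n-k}$, we also write $C$ for the $n\times k$ matrix of multiplication $P_{k-1}\to P_{n-1}$. Constructible functions are pushed forward by integration along fibers against the Euler characteristic $\chi$.

## 2. Toeplitz matrices and their reciprocal varieties

A Toeplitz matrix $\Sigma=(\gamma_{i-j})_{0\le i,j<n}$, not necessarily symmetric, corresponds to the functional $\sigma\in P_{2n-2}^\vee$ with $\sigma(z^{n-1+i})=\gamma_i$. One has $u^T\Sigma v=\sigma(uv^*)$. Reversing the columns of $\Sigma$ gives the Hankel matrix $H=(\sigma(z^{i+j}))$. We use the following classical results.

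**Theorem 2.1.**

(a) (Sylvester; [IK99, Theorem 1.44]) *For $0\ne\sigma\in P_e^\vee$, the ideal $\operatorname{Ann}\sigma=\bigoplus_j\{g\in P_j\mid\sigma(gP_{e-j})=0\}$ is generated by two forms, of degrees $r\le r'$ with $r+r'=e+2$. The pairing of $P_j$ with $P_{e-j}$ given by $\sigma$ has rank $\min(j+1,r,e-j+1)$.*

(b) [HR84] *The inverses of invertible $n\times n$ Toeplitz matrices are exactly the coefficient matrices of the Bezoutians $\big(A(z)B^*(z')-B(z)A^*(z')\big)/(1-zz')$ with $A,B\in P_n$ coprime.*

(c) (Favard; [Chi78, §I.4]) *Hankel matrices with $\sigma(1)=1$ and nonzero leading principal minors correspond bijectively to tuples $(b_0,\lambda_1,b_1,\dots,b_{n-2},\lambda_{n-1})$ with all $\lambda_i\neq0$. The polynomials defined by $p_{-1}=0$, $p_0=1$ and $p_{i+1}=(z-b_i)p_i-\lambda_ip_{i-1}$ are orthogonal, and $\sigma(p_i^2)=\lambda_1\cdots\lambda_i$.*

(d) [GP82, Lemme 2.3] *Each $j\times j$ minor of $H$ is a constant linear combination of the maximal minors of the $j\times(2n-j)$ Hankel matrix of $\sigma$.*

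Let $0\ne\Sigma\in\mathcal T_n$ have corank $k\ge1$. By (a), there is a unique $C_\Sigma\in\mathbb PP_{n-k}$ generating $\operatorname{Ann}\sigma$ in all degrees below $n+k$. In particular,
$$\ker\Sigma=C_\Sigma P_{k-1}.$$
Since $\sigma$ is invariant under $*$, we have $C_\Sigma\in\mathcal C_{n-k}$.

A Bezoutian determines $A\wedge B$, and transposition replaces $A\wedge B$ by $B^*\wedge A^*$. The symmetric Bezoutians are therefore the coefficient matrices $K(A,B)$ of
$$\frac{A(z)B(z')+B(z)A(z')}{1-zz'},\qquad A\in P_n^+,\ B\in P_n^-.$$
Thus the projectivized **reciprocal variety** of $\mathcal T_n$ is the Segre variety $\mathcal R_n$. Its invertible elements form the set $\mathcal R_n^\circ$ of coprime pairs. Extracting the greatest common divisor gives a bijection
$$\bigsqcup_{k=1}^n\mathcal C_{n-k}\times\mathcal R_k^\circ\longrightarrow\mathcal R_n,\qquad (C,K')\longmapsto CK'C^T.\tag{1}$$

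For $\phi\in P_p\subset P_n$, put $K(\phi)=\frac12K(\phi+\phi^*,\phi-\phi^*)$, with the reversal taken in $P_n$. By the Gohberg–Semencul formula (see [MS95]), this is the inverse covariance matrix of the causal stationary process for which $\sum_i\phi_iX_{t-i}$ is standard white noise. The model $\mathcal A_{n,p}$ consists of the inverses of all invertible $K(\phi)$.

We also need the Chern–Schwartz–MacPherson class $c_*(\alpha)$ of a constructible function $\alpha$ on a projective variety $X$.

**Theorem 2.2.**

(a) [Mac74] *The map $c_*$ is additive and commutes with pushforward and external products. For smooth $X$ one has $c_*(1_X)=c(T_X)\cap[X]$.*

(b) [Alu99] *If $X$ is smooth and $D$ has simple normal crossings, then $c_*(1_{X\setminus D})=c(T_X(-\log D))\cap[X]$. For a component $E$ of $D$, one has $E\cap c_*(1_{X\setminus D})=c_*(1_{E^\circ})$, where $E^\circ$ is $E$ minus the other components.*

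(c) *If $D$ is a general member of a base point free linear system, then $c_*(\alpha\cdot1_{X\setminus D})=c_*(\alpha)/(1+D)$.*

The product rule and (c) reduce to the smooth case, since $\alpha$ is a combination of pushforwards from smooth projective varieties. There (c) follows from Bertini's theorem and adjunction. The second part of (b) follows from the residue sequence.

## 3. Two algebraic lemmas

Fix $\mathcal L=\mathcal L_{n,q}$. Let $\mathcal B\supset\mathcal L$ be the space of all Toeplitz matrices of bandwidth at most $q$, symmetric or not. The first lemma uses characteristic zero, through a Wronskian count as in the Mason–Stothers theorem.

**Lemma 3.1.** *Let $0\neq\Sigma\in\mathcal L$ have corank $k\ge1$. No nonzero element of $C_\Sigma^2P_{2k-2}$ is annihilated by all of $\mathcal B$. Consequently, the map $\Sigma_1\mapsto C_\Sigma^T\Sigma_1C_\Sigma$ sends $\mathcal L$ onto $\mathcal T_k$.*

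*Proof.* Decreasing $q$ only strengthens the claim, so assume $\gamma_q=\gamma_{-q}\ne0$. We still have $q\ge1$, because $\Sigma$ is singular. Put $\gamma=\sum\gamma_iz^i$. For a nonzero Laurent polynomial $g$, let $|g|$ be its number of roots in $\mathbb C^*$, with multiplicity. Then $|\gamma|=2q$.

Suppose that $w\neq0$ is annihilated by $\mathcal B$, and factor it as $w=uv$ with $u,v\in\ker\Sigma$. Then $w=w_-+w_+$, where $w_-$ has exponents at most $n-2-q$ and $w_+$ has exponents at least $n+q$.

The equation $\Sigma u=0$ says that $\gamma u=u_-+u_+$, with exponents in $[-q,-1]$ and $[n,n+q-1]$ respectively. Both parts are nonzero, as they contain the lowest and the highest term of $\gamma u$. Decompose $\gamma v=v_-+v_+$ in the same way. Separating the exponents of $\gamma w$ below and above $n-1$ gives
$$\gamma w_\pm=u_\pm v=v_\pm u.$$
Hence $u_+v_-=u_-v_+$. In $\mathbb C[z^{\pm1}]$ we may therefore write $u_\pm=ag_\pm$ and $v_\pm=bg_\pm$, with $g_+,g_-$ coprime. From $\gamma^2w_\pm=ab\,g_\pm(g_++g_-)$ we see that $\gamma^2$ divides $ab(g_++g_-)$.

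The Wronskian $W=g_+'g_--g_+g_-'$ is nonzero, since $u_+/u_-$ is not constant. It satisfies $|W|\le|g_+|+|g_-|$. At a root of $g_++g_-$ of multiplicity $e$, it vanishes to order at least $e-1$. So at a root of $\gamma$ of multiplicity $m$, the product $abW$ vanishes to order at least $2m-1\ge m$. Therefore
$$2q\le|a|+|b|+|g_+|+|g_-|=|u_-|+|v_+|\le2q-2,$$
a contradiction.

Dually, $\mathcal B$ maps onto the space of all $k\times k$ Toeplitz matrices. This map commutes with transposition, which gives the last claim. ∎

For $1\le k\le n$, define
$$Z_k=\{(\Sigma,C)\in\mathbb P\mathcal L\times\mathcal C_{n-k}\mid\Sigma C=0\}.$$
The fiber of $Z_k$ over a matrix $\Sigma$ of corank $k_0\geq k$ consists of the multiples of $C_\Sigma$, so it is a copy of $\mathcal C_{k_0-k}$. All other fibers are empty.

**Corollary 3.2.** *Over a component $\mathbb P^m$ of $\mathcal C_{n-k}$, the variety $Z_k$ is a smooth, possibly empty, complete intersection of $m+k$ divisors of bidegree $(1,1)$.*

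*Proof.* Let $\epsilon$ be the sign of the component. The equations are $\sigma(Cg)=0$ for $g\in P^\epsilon_{n+k-2}$, a space of dimension $m+k$.

A linear relation among their differentials at $(\Sigma,C)$ is a nonzero $g$ such that $\sigma(gP_{n-k}^\epsilon)=0$ and $\mathcal L$ annihilates $Cg$. As $\sigma$ kills $P^-_{2n-2}$, the first condition gives $g\in\operatorname{Ann}\sigma$. Thus $C_\Sigma$ divides both $g$ and $C$. As $Cg\in P^+_{2n-2}$, the second condition says that $\mathcal B$ annihilates $Cg$. This contradicts Lemma 3.1. ∎

For $S\in\mathbb S^k$, define
$$\psi_k(S)=\chi\{K\in\mathcal R_k^\circ\mid\operatorname{tr}(SK)\ne0\},\qquad \tau_k(S)=\chi\{K\in\mathcal R_k\mid\operatorname{tr}(SK)\ne0\}.$$
The second lemma replaces a condition that is quadratic in the data by a linear one.

**Lemma 3.3.** *Let $a=\lfloor k/2\rfloor$ and $b=\lfloor(k-1)/2\rfloor$. For every $y\in P_{k-1}^\vee$,*
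$$\tau_k(yy^T)=\chi\{(u,v)\in\mathbb PP_a\times\mathbb PP_b\mid y(uv)\ne0\}.$$

*Proof.* Assume $y\neq0$. In a product of two projective spaces, the nonvanishing locus of a bilinear form has Euler characteristic equal to the rank of the form. By Theorem 2.1(a), the right side is thus the least degree $r$ of a nonzero $D\in\operatorname{Ann}y$, and $2r\le k+1$. We must show that $(A,B)\mapsto y^TK(A,B)y$ also has rank $r$.

Put $\hat y(u)=y(u^*)$ and $\hat D=D^*$. On $P_k$ consider the skew form
$$\Omega(A,B)=(y\otimes\hat y)\left(\frac{A(z)B(z')-B(z)A(z')}{z-z'}\right).$$
Applying the reversal in $z'$ shows that $P_k^+$ and $P_k^-$ are isotropic, and that $\Omega(A,B)=y^TK(A,B)y$ on $P_k^+\times P_k^-$. So it suffices to prove $\operatorname{rank}\Omega=2r$.

The construction of $\Omega$ from the pair $(y,\hat y)$ is $\mathrm{SL}_2$-equivariant. We may therefore assume that $D$ and $\hat D$ have no root at infinity. Write $\operatorname{Res}$ for the sum of all finite residues. Then
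$$y(u)=\operatorname{Res}(ug/D),\qquad \hat y(u)=\operatorname{Res}(u\hat g/\hat D)$$
for some polynomials $g,\hat g$. By minimality of $r$, they are coprime to $D$ and $\hat D$ respectively.

Divide with remainder: $Ag=D\alpha+\rho$ and $A\hat g=\hat D\hat\alpha+\hat\rho$. Write $[\,\cdot\,]_-$ for the proper part of a rational function. Integrating first in $z'$, over large circles with $|z'|<|z|$, gives
$$\Omega(A,B)=\operatorname{Res}\left(\frac{Ag}{D}\Big[\frac{B\hat g}{\hat D}\Big]_--\frac{Bg}{D}\cdot\frac{\hat\rho}{\hat D}\right)=\operatorname{Res}\left(B\,\frac{D\hat g\alpha-g\hat\rho}{D\hat D}\right).$$
Since $P_k$ surjects onto $\mathbb C[z]/(D\hat D)$, we have $A\in\ker\Omega$ exactly when $D\hat D$ divides $D\hat g\alpha-g\hat\rho$. As $\deg\hat\rho<r$, this is equivalent to $\hat\rho=0$ and $\hat D\mid\alpha$. These conditions hold if $D\hat D\mid A$.

Conversely, let $A\in\ker\Omega$. The symmetry between $y$ and $\hat y$ also gives $\rho=0$ and $D\mid\hat\alpha$. Hence $D\hat D$ divides both $Ag$ and $A\hat g$. At each root of $D\hat D$, one of $g,\hat g$ is nonzero, so $D\hat D\mid A$. The kernel thus has codimension $2r$. ∎

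## 4. Total Euler characteristic and boundary contributions

Let $U\subset\mathbb P\mathcal L$ be the set of invertible matrices. Let $X$ be the closure of the graph of $\Sigma\mapsto(\wedge^j\Sigma)_{1\le j\le n-1}$ on $U$, taken in a product of projective spaces. For the space of all Hankel matrices, the following description is essentially known through blow-ups of secant varieties [Ber92]; see also [Bro24]. Lemma 3.1 transfers it to $\mathcal L$.

**Proposition 4.1.** *The variety $X$ is smooth, and $X\setminus U$ is a union of smooth, possibly empty, divisors $E_1,\dots,E_{n-1}$ with normal crossings. Zariski locally,*
$$\Sigma=g^T\operatorname{diag}(1,\lambda_1,\lambda_1\lambda_2,\dots,\lambda_1\cdots\lambda_{n-1})\,g,\tag{2}$$
*where $g$ is invertible and $\lambda_r$ is an equation of $E_r$.*

*The matrix $K=\lambda_1\cdots\lambda_{n-1}\Sigma^{-1}$ defines a morphism $X\to\mathcal R_n$. The stratum $E_{n-k}^\circ$ lies over the matrices of corank $k$, and $K$ maps its fiber over any such $\Sigma$ bijectively onto $C_\Sigma\mathcal R_k^\circ C_\Sigma^T$.*

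*Proof.* *Step 1: charts.* Let $\tilde X$ be the analogous graph closure for all Hankel matrices, or equivalently for all Toeplitz matrices. Let $O\subset\tilde X$ be the open set where the leading entry of each $\wedge^jH$ is nonzero.

Theorem 2.1(c) writes $H$ in the form (2), with $g$ unitriangular and polynomial in $(b,\lambda)$. This defines a birational morphism $\mathbb C^{2n-2}\to O$. The entries of $g$ are ratios of $j$-minors to the leading $j$-minor, so $g$ and the $b_i$ are regular on $O$. So is $\lambda_j$, being the ratio of a diagonal entry of $\wedge^j(g^{-T}Hg^{-1})$ to its leading entry. Hence $O\cong\mathbb C^{2n-2}$.

The $\mathrm{SL}_2$-translates of $O$ cover $\tilde X$. To see this, approach a point along an arc of invertible matrices. For each $j$, take the limit of the row spaces of the $j\times(2n-j)$ Hankel matrices. Its Wronskian is nonzero, so after a general translation its first Plücker coordinate is nonzero. By Theorem 2.1(d), the leading $j$-minor of $H$ then has the least vanishing order among all $j$-minors.

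The ideals $(\lambda_r)$ are determined by the ideals of minors. They therefore glue, and they are invariant under transposition of $\Sigma$.

*Step 2: the band condition.* Consider the stratum of a chart where $\lambda_i=0$ exactly for $i\in I$, with $I\ne\emptyset$. On it $H$ has rank $r=\min I$. Put $k=n-r$.

In the list $b_0,\lambda_1,b_1,\dots$, the difference $\sigma(z^{2i})-\lambda_1\cdots\lambda_i$ involves only variables before $\lambda_i$. Likewise $\sigma(z^{2i+1})-\lambda_1\cdots\lambda_ib_i$ involves only variables before $b_i$. So the map from the stratum to $\mathbb PP_{2n-2}^\vee$ has differential of rank at least $2r-1$.

Since the rank of $H$ is constant, the image of this differential annihilates $\ker H\cdot\ker H$, a space of dimension $2k-1$. By counting dimensions, the image is the entire annihilator modulo $\sigma$. Lemma 3.1 now says that the stratum is transversal to $\mathbb P\mathcal B$ at all points over $\mathbb P\mathcal L$. Near these points the preimage $X'$ of $\mathbb P\mathcal B$ is smooth, and the $\lambda_i$ with $i\in I$ are part of a coordinate system on it.

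*Step 3: symmetry.* Transposition induces an involution $\iota$ of $X'$. Its fixed locus over $\mathbb P\mathcal L$ is smooth and contains $U$ as an open subset. Thus $X$ is a connected component of this fixed locus.

At a point of $X$, the quotient $\iota^*\lambda_i/\lambda_i$ is a unit, and it equals $1$ on $X$. For $i\in I$, the covectors $d\lambda_i$ are therefore invariant. They remain independent on the invariant subspace of the tangent space of $X'$, which is the tangent space of $X$. This proves the normal crossing claim.

The ideals of minors of $\Sigma$ are those of the diagonal matrix in (2). We obtain (2) by splitting off a vector of unit length, dividing the complementary block by $\lambda_1$, and repeating.

*Step 4: fibers.* At a boundary point, (2) gives $\Sigma K=0$, $\operatorname{rank}\Sigma=\min I$ and $\operatorname{rank}K=n-\max I$. On $E_{n-k}^\circ$ we get $\operatorname{im}K=\ker\Sigma$, so $K\in C_\Sigma\mathcal R_k^\circ C_\Sigma^T$ by (1). The pair $(\Sigma,K)$ determines the point: its $j$-th component is $\wedge^j\Sigma$ for $j\le n-k$, and is given by $\wedge^{n-j}K$ otherwise.

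Given $K'\in\mathcal R_k^\circ$, Lemma 3.1 provides $\Sigma_1\in\mathcal L$ with $C_\Sigma^T\Sigma_1C_\Sigma=K'^{-1}$. Then $\varepsilon(\Sigma+\varepsilon\Sigma_1)^{-1}\to C_\Sigma K'C_\Sigma^T$ as $\varepsilon\to0$. By the rank formulas, the limit of this arc in $X$ lies in $E_{n-k}^\circ$. ∎

For the rest of this section, let $S=YY^T$ with $Y$ general, and assume $N=1$ or $N\ge q$. Put
$$f=\operatorname{tr}(S\Sigma^{-1}),\qquad F=\operatorname{tr}(SK)=\lambda_1\cdots\lambda_{n-1}f,\qquad V=U\setminus\{f=0\}.$$

**Lemma 4.2.** *Let $o\in X$ and $I=\{r\mid o\in E_r\}$. For some $0\le j\le n-1$, there are analytic coordinates centered at $o$ that include $\lambda_r$ $(r\in I)$ and $y_{j+1},\dots,y_{n-1}$, such that, up to a unit,*
$$F=\sum_{i>j}m_iy_i^2+m_je,\qquad m_i=\prod_{r\in I,\ r>i}\lambda_r.\tag{3}$$
*Here $e$ is either $1$ or a further coordinate. If $N\ge q$, then $\chi(V)$ has the same value as for a general $S\in\mathbb S^n$.*

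*Proof.* Suppose $N\ge q$. At a boundary point, $\operatorname{im}K$ is a nonzero $*$-stable subspace of $\ker\Sigma$. It therefore contains some $C$ with $(\Sigma,C)\in Z_1$. Since $\dim Z_1\le q-1<N$, a general $Y$ is orthogonal to no such $C$. Hence $KY\ne0$ on all of $X$.

The derivative of $F$ with respect to $Y$ is $2KY$. By generic smoothness, $\{F=0\}$ is smooth and transversal to all strata. This is (3) with $j=n-1$. By Theorem 2.2(b), $\chi(V)$ then depends only on the class of $\{F=0\}$.

Suppose $N=1$. In a chart (2), write $g^{-T}Y=(y_0,\dots,y_{n-1})$. For each $j$,
$$F=\sum_{i>j}\lambda_{i+1}\cdots\lambda_{n-1}y_i^2+\lambda_{j+1}\cdots\lambda_{n-1}e_j,\qquad e_j=\sum_{i\le j}\lambda_{i+1}\cdots\lambda_jy_i^2.$$
Where $y_j\ne0$, the functions $y_{j+1},\dots,y_{n-1},e_j$ have independent differentials in $Y$. For general $Y$, generic smoothness makes their differentials independent along each stratum at their common zeros with $y_j\neq0$. The same holds with $e_j$ omitted. Only finitely many charts, strata and indices occur.

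Take the largest $j$ with $y_j(o)\ne0$. Rescaling the $y_i$, $e_j$ and $F$ by units gives (3). ∎

The normal form has a torus symmetry. For $r\in I$, let $\xi_r$ be the linear vector field that gives weight $2$ to $\lambda_r$, weight $1$ to each $y_i$ with $j<r\le i$, and weight $0$ to the other coordinates. If $e$ is a coordinate, let $\xi_0$ give weight $2$ to $e$ and weight $1$ to every $y_i$. These fields generate a compact torus $T_o$ acting near $o$. The $\lambda_r$ and the right side of (3) are semi-invariant, so $T_o$ preserves $V$ and has finite stabilizers on it.

Let $\pi:\hat X\to X$ be the canonical embedded resolution of the reduced divisor $\Delta=X\setminus V$ [BM97, Wło09]. It is an isomorphism outside the singular locus of $\Delta$, and $\hat\Delta=\pi^{-1}\Delta$ has simple normal crossings. Local analytic automorphisms and flows of $(X,\Delta)$ lift to $\hat X$.

The next proof uses the logarithmic Chern class argument of [CHKS06].

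**Proposition 4.3.** *One has $\operatorname{mld}_N(\mathcal L)=(-1)^q\chi(V)$.*

*Proof.* We have $\ell_S(\rho\Sigma)=-n\log\rho-\log\det\Sigma-f/\rho$. Eliminating $\rho=f/n$ identifies the critical scheme with the zero scheme of $\omega=d\log(f^n\det\Sigma)$ on $V$. The form $\omega$ extends to a section of $\Omega^1_{\hat X}(\log\hat\Delta)$.

Let $o\in\Delta$. Up to a unit, $\det\Sigma=\prod_r\lambda_r^{n-r}$. For $r\in I$, the function $\omega(\xi_r)$ is thus holomorphic near $o$. Its value at $o$ is $2(n-r)$ if $r>j$, and $-2r$ otherwise. If $I=\emptyset$, then $e$ is a coordinate, and $\omega(\xi_0)$ has value $2n$.

These values are nonzero, and the fields lift to logarithmic vector fields on $\hat X$. So $\omega$ has no zero on $\hat\Delta$. Its zero scheme is compact and lies in the affine variety $V$, hence is finite. Its length is $\int c_q(\Omega^1_{\hat X}(\log\hat\Delta))=(-1)^q\chi(V)$. ∎

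Define a function $\beta$ on $\mathbb P\mathcal L$ by
$$\beta(\Sigma)=\psi_k(C_\Sigma^TSC_\Sigma)\quad\text{if $\Sigma$ has corank }k\ge1,$$
and $\beta=0$ on $U$. It records the smaller Toeplitz model attached to each boundary point. Let $h$ be the hyperplane class of $\mathbb P\mathcal L$.

**Proposition 4.4.** *On $\mathbb P\mathcal L$ one has $(1-h)\,c_*(1_V)=c_*(1_U)-c_*(\beta)$.*

*Proof.* The function $f$ is a rational section of $\mathcal O(-1)$ with no zero or pole on $V$. Hence $\sum_E\operatorname{ord}_E(f)E=-h$ on $\hat X$, where $E$ runs over the components of $\hat\Delta$. By Theorem 2.2, on $X$ we have
$$-h\,c_*(1_V)=c_*(\eta),\qquad \eta(o)=\sum_E\operatorname{ord}_E(f)\,\chi\big(E^\circ\cap\pi^{-1}(o)\big).$$

Suppose $\dim T_o\ge2$, and suppose that $T_o$ fixes a point of $E^\circ\cap\pi^{-1}(o)$. Linearize the action there, and choose an invariant line transversal to $E$. This line meets $V$, and it is fixed pointwise by the kernel of a character. That contradicts the finiteness of stabilizers on $V$. So there are no fixed points, each Euler characteristic in the sum vanishes, and $\eta(o)=0$.

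Three cases remain for $o\in\Delta$.

- If $I=\emptyset$, then $\Delta$ is smooth at $o$ and $f$ has a simple zero along it. So $\eta(o)=1$.
- If $I=\{r\}$, $e=1$ and $j\ge r$, then $F(o)\ne0$ and $f$ has a simple pole. So $\eta(o)=-1$.
- If $I=\{r\}$, $e=1$ and $j<r$, then $F(o)=0$. After rescaling $\lambda_r$, we have $F=\lambda_r+\sum_{i\ge r}y_i^2$. The involution $\lambda_r\mapsto-F$ preserves $\Delta$ and negates the divisor of $f$. So $\eta(o)=0$.

Altogether,
$$\eta=1_U-1_V-\sum_r1_{E_r^\circ\setminus\{F=0\}}.$$
By Proposition 4.1, the last sum pushes forward to $\beta$. ∎

## 5. Möbius inversion

Consider sequences $\alpha=(\alpha_j)_{j\ge0}$, where $\alpha_j$ is a constructible function on $\mathcal C_j$. Pushforward along the multiplication maps $\mathcal C_i\times\mathcal C_j\to\mathcal C_{i+j}$ makes them a commutative ring. Let $\zeta$ be the sequence of constant functions $1$. Since $\mathcal C_0$ is a point, $\zeta$ has an inverse $\mu$.

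This ring acts on sequences of scale invariant constructible functions on the spaces $\mathbb S^k$ by
$$(\alpha\psi)_k(S)=\sum_{l=1}^k\int_{\mathcal C_{k-l}}\alpha_{k-l}(C)\,\psi_l(C^TSC)\,d\chi.$$
The stratification (1) says that $\tau=\zeta\psi$. Hence
$$\psi=\mu\tau.\tag{4}$$

To evaluate (4), let $c'$ be the hyperplane class on $\mathcal C_j$, and let $c''$ be the Segre hyperplane class on $\mathcal R_l$. Set
$$\hat\alpha(t)=\sum_{j\ge0}s^j\int e^{tc'}c_*(\alpha_j),\qquad R(t)=\sum_{l\ge1}s^l\int_{\mathcal R_l}e^{tc''}c(T_{\mathcal R_l}).$$
Multiplication pulls the hyperplane class back to the sum of the hyperplane classes. So $\alpha\mapsto\hat\alpha$ is a ring homomorphism, by Theorem 2.2(a).

**Lemma 5.1.** *One has*
$$\hat\zeta(t)=\frac{e^{ts^2/(1-s^2)}}{(1-s)^2},\qquad R(t)=\frac{e^{2ts^2/(1-s^2)}}{(1-s)^2}\sum_{i\ge0}\binom{i}{\lfloor i/2\rfloor}\frac{t^i}{i!}\Big(\frac{s}{1-s^2}\Big)^{i+1}.$$

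*Proof.* Let $L_m^a=\sum_i\binom{m+a}{m-i}t^i/i!$ be the Laguerre polynomial evaluated at $-t$. Its generating function and the Hille–Hardy formula [Sze75, §5.1] read
$$\sum_mL_m^av^m=\frac{e^{tv/(1-v)}}{(1-v)^{a+1}},\qquad \sum_m\frac{m!\,(L_m^a)^2}{(m+a)!}v^m=\frac{e^{2tv/(1-v)}}{(1-v)^{a+1}}\sum_i\frac{t^{2i}v^i}{i!\,(i+a)!\,(1-v)^{2i}}.$$
We have $\int_{\mathbb P^m}e^{tc'}(1+c')^{m+1}=L_m^1$. Thus $\hat\zeta=(1+s)^2\sum_mL_m^1s^{2m}$, which gives the first formula.

The coefficient of $s^l$ in $R$ is $L^1_{\lfloor l/2\rfloor}L^1_{\lfloor(l-1)/2\rfloor}$. The identities $L_m^1-L_{m-1}^1=L_m^0$ and $L^0_{m+1}-L^0_m=tL_m^1/(m+1)$ give
$$(1-s)^2R=\sum_m(L_m^0)^2s^{2m+1}+t\sum_m\frac{(L_m^1)^2}{m+1}s^{2m+2}.$$
Now apply the Hille–Hardy formula with $v=s^2$ and $a=0,1$. ∎

From here on, $S$ is either $yy^T$ with $y$ general, in which case $d=1$, or a general symmetric matrix, in which case $d=2$. By Lemma 4.2, these two cases suffice for Theorems 1.1 and 1.2.

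Let $\Lambda$ be the linear map $t^i\mapsto(-1)^ii!$. As formal series, $\Lambda(t^ie^{at}/i!)=(-1)^i(1+a)^{-i-1}$.

**Lemma 5.2.** *Let $Z\to\mathcal C_{n-k}$ be a morphism from a smooth projective variety, and let $c$ be the pullback of the hyperplane class. For fixed $\alpha$, the function $C\mapsto(\alpha\tau)_k(C^TSC)$ on $Z$ has class*
$$c(T_Z)\cdot[s^k]\,\Lambda\big(e^{dct}\,\hat\alpha(dt)\,R(t)\big).$$

*Proof.* The function is a sum over $l$ of pushforwards from $Z\times\mathcal C_{k-l}\times\mathcal R_l$. In the $l$-th term we push forward $\alpha_{k-l}(C')$, restricted to the locus
$$\operatorname{tr}\big(S\,(CC')K(CC')^T\big)\ne0.$$
For $d=2$, this is the complement of a general member of a base point free system of class $2c+2c'+c''$.

For $d=1$, Lemma 3.3 lets us replace the condition by $y(CC'uv)\ne0$, where $(u,v)$ ranges over a product isomorphic to $\mathcal R_l$. This is the complement of a general member of a base point free system of class $c+c'+c''$.

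In both cases, Theorem 2.2(c) contributes the factor $(1+dc+dc'+c'')^{-1}=\Lambda\big(e^{t(dc+dc'+c'')}\big)$. Integrating over $\mathcal C_{k-l}\times\mathcal R_l$ proves the claim. ∎

*Proof of Theorem 1.1.* By Proposition 4.3, the ML degree is $(-1)^{n-1}\psi_n(S)$. Use (4), and apply Lemma 5.2 with $Z=\mathcal C_0$, $k=n$ and $\alpha=\mu$. Lemma 5.1 gives
$$\psi_n(S)=[s^n]\,\Lambda\frac{R(t)}{\hat\zeta(dt)}=[s^n]\sum_{i\ge0}(-1)^i\binom{i}{\lfloor i/2\rfloor}\Big(\frac{s}{1-(d-1)s^2}\Big)^{i+1}.$$
For $d=1$, only $i=n-1$ contributes. For $d=2$, the term $i=n-1-2j$ contributes $(-1)^{n-1}$ times
$$\binom{i}{\lfloor i/2\rfloor}\binom{i+j}{j}=\frac{(a+b-j)!}{j!\,(a-j)!\,(b-j)!}.\qquad∎$$

*Proof of Theorem 1.2.* Let $\operatorname{pr}$ denote projection to $\mathbb P\mathcal L$. The description of the fibers of $Z_k$, together with $\psi=\zeta(\mu^2\tau)$, gives
$$1_U=1-\operatorname{pr}_*1_{Z_1}+\operatorname{pr}_*1_{Z_2},\qquad \beta=\sum_k\operatorname{pr}_*\Big((\mu^2\tau)_k(C^TSC)\big|_{Z_k}\Big).$$
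Proposition 4.4 and Lemma 5.2 therefore yield
$$(1-h)\,c_*(1_V)=c(T_{\mathbb P\mathcal L})-\sum_k\operatorname{pr}_*\big(c(T_{Z_k})\,v_k(c)\big),$$
where
$$\sum_kv_ks^k=s-s^2+\Lambda\frac{e^{dct}R(t)}{\hat\zeta(dt)^2}.$$
By Lemma 5.1, this series equals
$$s-s^2+(1-s)^2\sum_{i\ge0}(-1)^i\binom{i}{\lfloor i/2\rfloor}\theta^{i+1},\qquad \theta=\frac{s}{(1+dc)(1-s^2)-2(d-1)s^2}.$$
Corollary 3.2 and adjunction now give
$$\chi(V)=[h^q]\frac{(1+h)^{q+1}}{1-h}\Bigg(1-\sum_{k,m}[c^m]\,(1+c)^{m+1}\Big(\frac{h+c}{1+h+c}\Big)^{m+k}v_k(c)\Bigg).$$
Here there is one term for each component $\mathbb P^m$ of $\mathcal C_{n-k}$.

Substitute $h=-x/(1+x)$ and $c=-w/(1+w)$. For any power series $\Phi$, changing variables in a residue gives
$$[h^q]\,(1+h)^{q+1}\Phi=(-1)^q\,[x^q]\frac{\Phi}{(1+x)^2},$$
and likewise for $c$. Under this substitution $\theta$ becomes $\theta_d$, so $v_k=(-1)^{k-1}[s^k]G_d$. Moreover,
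$$\frac1{1-h}=\frac{1+x}{1+2x},\qquad \frac{h+c}{1+h+c}=-\Big(w+\frac{x(1+w)^2}{1-xw}\Big).$$
Hence
$$(-1)^q\chi(V)=[x^q]\frac1{(1+x)(1+2x)}\Bigg(1+\sum_{k,m}[s^kw^m]\Big(w+\frac{x(1+w)^2}{1-xw}\Big)^{m+k}\frac{G_d}{(1+w)^2}\Bigg).$$
Expand by the binomial theorem. The term with $\binom{m+k}{i}$ is divisible by $x^iw^{m+k-i}$, so only $k\le i\le q$ can contribute. The two values of $m+k$ are $\lfloor(n+k)/2\rfloor$ and $\lfloor(n+k-1)/2\rfloor$, and their binomial coefficients add up to $\kappa_{k,i}(n)$. Proposition 4.3 finishes the proof. ∎

*Proof of Corollary 1.3.* On each parity class, $\kappa_{k,i}(n)$ is a polynomial of degree $i$ with positive leading coefficient. The series $G_d$ has nonnegative coefficients, and $[s^qw^0]G_d>0$. So the terms with $i=q$ give a positive coefficient of $n^q$.

For $q=2$, use $[s]G_1=2+w$, $[s]G_2=2/(1-w)$ and $[s^2w^0]G_d=4$. The formula becomes
$$7-6n+(4+d)\kappa_{1,2}+4\kappa_{2,2}.$$
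Finally, $\kappa_{1,2}=\lfloor(n-1)^2/4\rfloor$ and $\kappa_{1,2}+\kappa_{2,2}=\binom n2$. ∎

**Remark 5.3.** For $q=2$, $N=1$ and $n=7,\dots,10$, Corollary 1.3 gives $58,83,113,147$. The homotopy computations in [AR26, Table 2] report $55,77,96,116$. We attribute the difference to solutions missed numerically.

The value $58$ can be checked in the plane, without the inversion above. For $n=7$, the determinant defines a smooth quartic and a smooth cubic that cross at $12$ points. The curve $y^T\operatorname{adj}(\Sigma)y=0$ is a smooth sextic through these points, and it is tangent to the determinant at $9$ others. Hence
$$\chi(V)=3-(-4+0-12)-(-18-21)=58.$$

*Proof of Theorem 1.4.* Since $n>2p$, the polynomials $\phi$ and $\phi^*$ have disjoint supports. So $\phi\mapsto K(\phi)$ is a morphism on $\mathbb PP_p$, given by quadrics. The matrix $K(\phi)$ is invertible exactly on the set $U_p$ where $\phi(0)\ne0$ and $\phi(z),\phi(1/z)$ have no common root in $\mathbb C^*$. Its first column is $\phi(0)\phi$, so $U_p$ is isomorphic to $\mathbb P\mathcal A_{n,p}$.

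We first check that a general $Y$ satisfies $K(\phi)Y\neq0$ for all $\phi$. Suppose that $\phi$ vanishes to order $i$ at $0$. Then $\gcd(\phi,\phi^*)$ is $z^iC$, viewed as a form of degree $2i+j$, where $C\in\mathcal C_j$ and $i+j\le p$. By (1), the image of $K(\phi)$ depends only on $(i,C)$. Its dimension is $n-2i-j>j\ge\dim\mathcal C_j$. A general $Y$ is thus orthogonal to none of these images.

Take a log resolution of $\{\det K=0\}\subset\mathbb PP_p$. As in Lemma 4.2, the divisor of $F=\operatorname{tr}(SK)$ is smooth and transversal to all boundary strata. The function $\det K/F^n$ has positive order along each boundary divisor, and order $-n$ along $\{F=0\}$. Its logarithmic differential therefore has no zero on these divisors. As in Proposition 4.3,
$$\operatorname{mld}_N(\mathcal A_{n,p})=(-1)^p\chi\big(U_p\setminus\{F=0\}\big)=(-1)^p\int\frac{c_*(1_{U_p})}{1+2h},$$
where $h$ is now the hyperplane class of $\mathbb PP_p$.

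Extracting $\gcd(\phi,\phi^*)$ decomposes the affine space $\{\phi(0)\neq0\}$ into the sets $\{C\in\mathcal C_j\mid C(0)\ne0\}\times U_{p-j}$. The complement of a hyperplane in $\mathbb P^m$ contributes $L_m^1-L_{m-1}^1=L_m^0$. Hence
$$\sum_ps^p\int e^{th}c_*(1_{U_p})=\frac{\sum_mL_m^0s^m}{(1+s)^2\sum_mL_m^0s^{2m}}=\frac{e^{ts/(1-s^2)}}{1+s}.$$
Replacing $t$ by $2t$ and applying $\Lambda$ gives $(1-s)/(1+2s-s^2)$. The ML degrees thus have generating function $(1+s)/(1-2s-s^2)$, whose coefficients are the stated numbers. ∎

**Remark 5.4.** Theorem 1.2 does not cover the sample sizes $1<N<q$, for which we have no analogue of Lemma 3.3. It would also be interesting to find a common generalization of Theorems 1.2 and 1.4 to ARMA($p,q$) processes.
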